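\documentclass[fleqn]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathsf{E}\,}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dto}{\overset{\mathcal{D}}{\longrightarrow}}
\newcommand{\pto}{\overset{\mathsf{P}}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pen}{pen}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\title{Weighted Change Point Tests for Functional Time Series with Vanishing Offset: Uniform Null Asymptotics and the Exact Detection Boundary}
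\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A functional CUSUM statistic can be weighted with the inverse of the estimated long-run covariance operator once an offset has been added to that operator. The available limit theorems for functional time series cover finitely many offsets that stay away from zero, and the resulting tests cannot see changes of norm $o(n^{-1/2})$, even in directions with almost no noise. We approximate the null distribution simultaneously for all abrupt and gradual shapes of bounded variation and for a continuum of offsets that extends towards zero. For independent or geometrically dependent errors, the effective dimension may reach the sample size up to logarithmic factors. The result requires fourth moments, but no eigenvalue gaps, decay rates or sample splitting. It leads to a scale-invariant test with asymptotically exact size that adapts to the direction and the shape of the change. For regular spectra, a matching lower bound shows that this test attains the adaptive detection boundary, including the constant.
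\end{abstract}

\section{Introduction}

Many time series consist of curves or images, and a basic question about such data is whether their mean is stable. The first tests projected the observations on a few principal components \citep{berkes,aston}, whose number may also grow slowly \citep{fremdt}. Fully functional tests use the norm of the CUSUM process instead and leave the covariance out of the statistic \citep{sharipov,aue}.

We consider observations in a real separable Hilbert space $\Hs$ that follow the model
\begin{equation}\label{model}
X_i=\mu+g(i/n)\,\Delta_n+\varepsilon_i,\qquad i=1,\dots,n.
\end{equation}
Here $\mu,\Delta_n\in\Hs$ and the Riemann integrable function $g$ are unknown. The errors are centered and stationary, with unknown long-run covariance operator $C$. The null hypothesis is $H_0:\Delta_n=0$. An abrupt change corresponds to $g(x)=\indi[x>\theta]$, and a delayed gradual change to $g(x)=h(x-\theta)$ with $h$ vanishing on the negative half-line.

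\citet{krw} weight the CUSUM process with $(\hat C+\rho)^{-1/2}$, where $\hat C$ estimates $C$ and the offset $\rho$ is its largest eigenvalue. (We write $\rho$ for $\rho\Id$.) They derive the null limit of an abrupt and a gradual version of this statistic and prove consistency for $n\|\Delta_n\|^2\to\infty$. This offset changes the relative weight of two directions by at most a factor of two. \citet{zhaofeng}, whose work is closest to ours, show that the best offset depends on the unknown direction of the change. They obtain the joint limit for a fixed finite grid of offsets bounded away from zero, and combine the corresponding tests. Finite grids are also used by \citet{lixu} and \citet{zzf} for independent vectors whose dimension is proportional to $n$, under spectral conditions that exclude a fixed trace class covariance.

Vanishing offsets have been studied in related problems with independent data. \citet{harchaoui} use one slowly vanishing offset in kernel change point analysis. For kernel two-sample tests, \citet{hagrass} split the sample, take a union over a grid, and obtain optimal rates up to an iterated logarithm. In Gaussian models with known covariance, adaptation is known to cost an iterated logarithm \citep{spokoiny}; see \citet{ingster} for exact constants in sequence models and \citet{marteau} for regularized tests. We are not aware of a limit theorem that is uniform over vanishing offsets with an estimated covariance, or of an exact detection boundary in model \eqref{model}.

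\paragraph*{Contributions and Outline:}
Section~\ref{sec_stat} defines the statistics. In Section~\ref{sec_null} we give the null approximation uniformly in the offset and in the shape of the change (Theorem~\ref{thm_uniform}), and calibrate a test that maximizes over both (Theorem~\ref{thm_level}). Let $\lambda_p$ be the eigenvalues of $C$, $d_2(\rho)=\sum_p\lambda_p^2/(\lambda_p+\rho)^2$ and $\sigma_g^2=\int_0^1(g-\int_0^1g)^2$. By Section~\ref{sec_power}, the test has asymptotic power one if
\begin{equation}\label{boundary}
n\,\sigma_g^2\,\|(C+\rho)^{-1/2}\Delta_n\|^2\ \ge\ c\,\sqrt{d_2(\rho)\log\log d_2(\rho)}
\end{equation}
holds with $c>2$ for some admissible sequence $\rho=\rho_n\to0$, which need not be known. This includes changes against which the tests of \citet{krw} and \citet{zhaofeng} have no power. Section~\ref{sec_opt} shows that, for regular spectra, no test achieves the same with $c<2$. The proofs are in the appendix. Their main step, Lemma~\ref{lem_plugin}, controls the effect of estimating $C$ by a deterministic Hilbert--Schmidt bound combined with exchangeability.

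\section{Weighted Tests with a Vanishing Offset}\label{sec_main}

\subsection{Test Statistics}\label{sec_stat}

For a non-increasing summable sequence $\lambda=(\lambda_p)$ of non-negative numbers with $\lambda_1>0$, and for $\rho>0$, put
\[
w_p(\rho)=\frac{\lambda_p}{\lambda_p+\rho},\qquad d_k(\rho)=\sum_{p\ge1}w_p(\rho)^k,\qquad r(\rho)=\frac{d_1(\rho)^2}{d_2(\rho)} .
\]
The numbers $d_2\le d_1\le r$ are effective dimensions. They are of order $\rho^{-1/a}$ if $\lambda_p\asymp p^{-a}$ with $a>1$, and of order $\log(1/\rho)$ if $\lambda_p\asymp e^{-ap}$. All three are non-increasing in $\rho$. For $r$ this follows from $-\rho(\log r)'=2(d_3/d_2-d_2/d_1)$ and the Cauchy--Schwarz inequality.

\subsubsection{Weighted Statistic for a Given Offset}
We use $m=\lfloor n/(b+\ell)\rfloor$ blocks of length $b\ge1$, separated by short gaps of length $\ell\ge0$:
\[
Y_j=\frac1{\sqrt b}\sum_{i=j(b+\ell)-b+1}^{j(b+\ell)}X_i,\qquad
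\hat C=\frac1m\sum_{j=1}^m(Y_j-\bar Y)\otimes(Y_j-\bar Y).
\]
Quantities computed from the eigenvalues $\hat\lambda=(\hat\lambda_p)$ of $\hat C$ carry a hat. Let $\mathcal V$ be the space of functions $\psi$ on $[0,1]$ with $\int\psi=0$ and finite total variation $\TV(\psi)$. For $\psi\in\mathcal V$ define
\[
a_j(\psi)=\sqrt m\int_{(j-1)/m}^{j/m}\psi(x)\,dx,\qquad S(\psi)=\sum_{j=1}^ma_j(\psi)Y_j .
\]
Then $\sum_ja_j(\psi)=0$ and $|a(\psi)|\le\|\psi\|_{L^2}\le\TV(\psi)$, where $|\cdot|$ is the Euclidean or $\ell^2$ norm. With the standardization used by \citet{harchaoui} and \citet{zhaofeng}, the weighted statistic is
\begin{equation}\label{gammahat}
\hat\Gamma(\rho,\psi)=\frac{\|(\hat C+\rho)^{-1/2}S(\psi)\|^2-|a(\psi)|^2\,\hat d_1(\rho)}{\sqrt{2\hat d_2(\rho)}} .
\end{equation}
If $b=1$, $\ell=0$ and $\psi=\indi_{[0,k/n]}-k/n$, then $S(\psi)$ is the usual CUSUM. For $\rho=\hat\lambda_1$, the norm in \eqref{gammahat} is then the one maximized by \citet{krw}, with the sample covariance as estimator.

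\subsubsection{Adaptive Statistic}
Fix a non-empty subset $\Psi$ of $\mathcal S=\{\psi\in\mathcal V:\|\psi\|_{L^2}=1\}$. For a function $h$ of bounded variation on $[-1,1]$, a natural choice is the set $\Psi_h$ of centered and normalized versions of those $h(\cdot-t)$, $0\le t\le1$, that are not a.e.\ constant. This covers abrupt and gradual changes without trimming. The choice $\Psi=\mathcal S$ is also allowed. For a bound $R_n$ on the effective dimension, let
\[
\hat{\mathcal R}=\{0<\rho\le\hat\lambda_1:\ \hat r(\rho)\le R_n\}.
\]
With $L(d)=\log\log(d+e)$, our test statistic is
\begin{equation}\label{Mn}
M_n=\sup_{\rho\in\hat{\mathcal R},\,\psi\in\Psi}\big\{\hat\Gamma(\rho,\psi)-\pen(\hat d_2(\rho),\psi)\big\},\qquad
\pen(d,\psi)=\sqrt{2L(d)}+L(d)^{1/4}+\TV(\psi)^3 .
\end{equation}
If $\hat{\mathcal R}$ is empty, we do not reject. The idea of an additive correction comes from the multiscale tests of \citet{duembgen}. Only the first term of the penalty affects the detection boundary; the other two localize the supremum under $H_0$. Rescaling the data leaves $M_n$ unchanged.

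\subsection{Null Asymptotics}\label{sec_null}

A small offset magnifies directions of small variance. We therefore measure the physical dependence of \citet{wu} in each direction relative to the variance in that direction. For real random variables, $\|\cdot\|_q$ is the $L^q$ norm.

\begin{ass}\label{ass_err}
The errors $\varepsilon_i=f(\eta_i,\eta_{i-1},\dots)$, with i.i.d.\ $\eta_i$, are centered and $\E\|\varepsilon_0\|^4<\infty$. The operator $C$ given by $\langle Cv,v\rangle=\sum_{i\in\mathbb Z}\E\langle\varepsilon_0,v\rangle\langle\varepsilon_i,v\rangle$ is trace class and has infinitely many positive eigenvalues $\lambda_1\ge\lambda_2\ge\dots$, with orthonormal eigenvectors $v_p$. If $\varepsilon_i'$ is obtained from $\varepsilon_i$ by replacing $\eta_0$ with an independent copy, then
\[
\|\langle\varepsilon_i-\varepsilon_i',v\rangle\|_4\le\vartheta_i\langle Cv,v\rangle^{1/2}\quad\text{for all }v\in\Hs,\ i\ge0,\qquad\text{where }\ \Theta=\sum_{i\ge0}\vartheta_i<\infty .
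\]
\end{ass}

\begin{ass}\label{ass_tune}
With $\Theta_\ell=\sum_{i>\ell}\vartheta_i$, it holds as $n\to\infty$ that
\[
m\to\infty,\qquad m^{3/2}\Theta_\ell\to0,\qquad \frac{\ell\log m}{b}\to0,\qquad R_n\to\infty,\qquad \frac{R_n\log^3m}{m}\to0 .
\]
\end{ass}

Appendix~\ref{app_ass} gives examples. In particular, $R_n=n/\log^4n$ is allowed for independent errors, and $R_n=n/\log^8n$ for geometrically decaying $\vartheta_i$.

Let $B_1,B_2,\dots$ be independent standard Brownian bridges and $G_p(\psi)=-\int_0^1B_p\,d\psi$, so that $\E G_p(\phi)G_p(\psi)=\int\phi\psi$ on $\mathcal V$. Define
\[
\Gamma_\lambda(\rho,\psi)=\frac{\sum_pw_p(\rho)\big(G_p(\psi)^2-\|\psi\|_{L^2}^2\big)}{\sqrt{2d_2(\rho)}},\qquad
M(\lambda)=\sup_{0<\rho\le\lambda_1,\,\psi\in\Psi}\big\{\Gamma_\lambda(\rho,\psi)-\pen(d_2(\rho),\psi)\big\}.
\]

\begin{thm}\label{thm_uniform}
Let $H_0$ and Assumptions~\ref{ass_err} and~\ref{ass_tune} hold. On an extension of the probability space there are copies $\Gamma^{(n)}$ of $\Gamma_\lambda$ such that
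\[
\sup_{\rho\in\hat{\mathcal R}}\ \sup_{\psi\in\mathcal V,\ \TV(\psi)\le1}\big|\hat\Gamma(\rho,\psi)-\Gamma^{(n)}(\rho,\psi)\big|\pto0 .
\]
\end{thm}

Let $c_\alpha(\lambda)$ be the $(1-\alpha)$-quantile of $M(\lambda)$, $0<\alpha<1$. We reject $H_0$ if $M_n>c_\alpha(\hat\lambda)$.

\begin{thm}\label{thm_level}
Under the conditions of Theorem~\ref{thm_uniform}, $M(\lambda)$ is almost surely finite and has a continuous distribution function. Moreover, $M_n\dto M(\lambda)$ and $\Prob(M_n>c_\alpha(\hat\lambda))\to\alpha$.
\end{thm}

\begin{rem}
The standardization in \eqref{gammahat} breaks down when the effective dimension is of order $m$. Take independent Gaussian errors and $|a(\psi)|=1$. By rotation invariance, the squared norm in \eqref{gammahat} is distributed, given $\hat\lambda$, as $m\sum_{p<m}\hat w_pu_p^2$ with $u$ uniform on the unit sphere of $\R^{m-1}$. The conditional variance of $\hat\Gamma$ is thus $\frac{m^2}{m^2-1}\big(1-\frac{\hat r(\rho)}{m-1}\big)$, which tends to one only if $\hat r(\rho)=o(m)$. Assumption~\ref{ass_tune} is within a factor $\log^3m$ of this range.
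\end{rem}

Assumption~\ref{ass_err} is stronger than the functional central limit theorem assumed by \citet{krw}. For their offset, we record that their conditions can also be weakened. The next statement contains their Theorems~2.1 and~3.1(b). It needs neither H\"older continuity of $h$ nor summability of the score autocovariances.

\begin{prop}\label{prop_fixed}
Suppose that $n^{-1/2}\sum_{i\le nt}\varepsilon_i$ converges weakly in the Skorokhod space to a Brownian motion with covariance $C\ne0$. Let $\check C$ be a self-adjoint estimator with $\|\check C-C\|=o_P(1)$ and largest eigenvalue $\check\lambda_1$, and let $h$ have bounded variation on $[-1,1]$. Then under $H_0$, with $B_p=0$ outside $[0,1]$,
\[
\max_{1\le k<n}\Big\|(\check C+\check\lambda_1)^{-1/2}\frac1{\sqrt n}\sum_{i=1}^nh\Big(\frac{i-k}n\Big)(X_i-\bar X_n)\Big\|^2
\dto\sup_{0\le t\le1}\sum_pw_p(\lambda_1)\Big(\int_{-1}^1B_p(t+y)\,dh(y)\Big)^2 .
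\]
\end{prop}

\subsection{Power Considerations}\label{sec_power}

The shape of the change enters the power through
\[
\kappa=\sup_{\psi\in\Psi}\Big|\int_0^1\psi(x)g(x)\,dx\Big|\le\sigma_g .
\]
For $\Psi=\Psi_h$, the condition $\kappa>0$ is the detectability condition of \citet{krw}, and $\kappa=\sigma_g$ if $g=h(\cdot-\theta)$. For $\Psi=\mathcal S$ we have $\kappa=\sigma_g$ for every $g$, since step functions are dense in $L^2$.

\begin{thm}\label{thm_power}
Let model \eqref{model} and Assumptions~\ref{ass_err} and~\ref{ass_tune} hold. Suppose that there are deterministic $\rho_n\in(0,\lambda_1/2]$ with $r(\rho_n)\le R_n/2$ such that $\tau_n=n\|(C+\rho_n)^{-1/2}\Delta_n\|^2$ satisfies
\begin{equation}\label{powercond}
\tau_n\to\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\kappa^2\,\tau_n}{\sqrt{d_2(\rho_n)L(d_2(\rho_n))}}>2 .
\end{equation}
Then $M_n\pto\infty$ and $\Prob(M_n>c_\alpha(\hat\lambda))\to1$.
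\end{thm}

The change contaminates $\hat C$, but no condition on this contamination is needed. For constant $\rho_n$, \eqref{powercond} reduces to $\kappa>0$ and $n\|\Delta_n\|^2\to\infty$, the condition of \citet{krw}. Vanishing offsets give more.

\begin{example}\label{ex_gain}
Let $\lambda_p\asymp p^{-a}$ with $a>1$, and let $\kappa>0$. Suppose that $\Delta_n$ is orthogonal to $v_1,\dots,v_{p_n-1}$, where $p_n\to\infty$ and $p_n=o(R_n)$. For $\rho_n=\lambda_{p_n}$ we have $\tau_n\ge n\|\Delta_n\|^2/(2\lambda_{p_n})$ and $d_2(\rho_n)\asymp r(\rho_n)\asymp p_n$. Hence the power tends to one if, for a sufficiently large constant $K$,
\[
n\|\Delta_n\|^2\ge K\,p_n^{1/2-a}\sqrt{\log\log p_n}.
\]
The right-hand side tends to zero. For independent Brownian motions ($a=2$) and $p_n\asymp n/\log^5n$, changes of norm $n^{-5/4+\epsilon}$ are detected for every $\epsilon>0$.

In contrast, a change with $n\|\Delta_n\|^2\to0$ moves the CUSUM process by $o(1)$ uniformly. A statistic with a consistent covariance estimator and offsets bounded away from zero then has the same limit as under $H_0$. So has the unweighted statistic.
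\end{example}

\section{Exact Detection Boundary}\label{sec_opt}

We now show that the iterated logarithm and the constant $2$ in \eqref{powercond} are both necessary. The following condition holds for the polynomial and exponential spectra of Section~\ref{sec_stat}.

\begin{ass}\label{ass_reg}
There is a constant $K_0$ with $d_1(\rho)\le K_0\,d_2(\rho)$ for $0<\rho\le\lambda_1$.
\end{ass}

Fix $g$ with $\sigma_g>0$ and a sequence $D_n\to\infty$. For $c>0$, let $\mathcal A_n(c)$ be the set of pairs $(\mu,\Delta)$ such that
\[
n\sigma_g^2\|(C+\rho)^{-1/2}\Delta\|^2\ge c\sqrt{d_2(\rho)L(d_2(\rho))}\qquad\text{for some $\rho$ with }\sqrt{D_n}\le d_2(\rho)\le D_n .
\]

\begin{thm}\label{thm_sharp}
Let Assumptions~\ref{ass_err} and~\ref{ass_reg} hold.
\begin{enumerate}[(a)]
\item Let $c>2$. If Assumption~\ref{ass_tune} holds, $D_n=o(R_n)$ and $\kappa=\sigma_g$, then
\[
\inf_{(\mu,\Delta)\in\mathcal A_n(c)}\Prob_{\mu,\Delta}\big(M_n>c_\alpha(\hat\lambda)\big)\to1 .
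\]
\item Let $c<2$ and let the errors be independent and Gaussian. Every sequence of tests $\varphi_n$ with $\limsup_n\mathsf E_{0,0}\,\varphi_n\le\alpha$, even one that uses $C$ and $g$, satisfies
\[
\limsup_{n\to\infty}\ \inf_{(\mu,\Delta)\in\mathcal A_n(c)}\mathsf E_{\mu,\Delta}\,\varphi_n\le\alpha .
\]
\end{enumerate}
\end{thm}

With $\Psi=\mathcal S$, one test satisfies (a) for all $g$. To first order, it performs as well under dependent errors with unknown covariance as any test can under independent Gaussian errors when the covariance, the change point and the shape of the change are known.

\section{Conclusions}
The offset of a weighted functional CUSUM statistic can be selected from the data over nearly the whole range in which the usual standardization is valid. The resulting test retains the consistency of the fixed-offset tests, detects much smaller changes in directions of low variance, and attains the boundary \eqref{boundary} with the optimal constant. These statements are asymptotic. We have not studied the finite-sample choice of $b$, $\ell$, $R_n$ or of the lower-order terms in the penalty.

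\appendix
\section{Validity of the assumptions}\label{app_ass}

\subsection{Examples}
Assumption~\ref{ass_err} holds in the following cases.
\begin{enumerate}[(a)]
\item The errors are i.i.d.\ with a trace class covariance of infinite rank, and $\|\langle\varepsilon_0,v\rangle\|_4\le K\|\langle\varepsilon_0,v\rangle\|_2$ for all $v$. This covers Gaussian errors and independent scores with bounded kurtosis. Here $\vartheta_i=0$ for $i\ge1$.
\item $\varepsilon_i=\sum_{k\ge0}T\Phi_k\eta_{i-k}$, where the coordinates of the sequence $\eta_0$ are independent and standardized with bounded fourth moments, $T:\ell^2\to\Hs$ is Hilbert--Schmidt of infinite rank, $\sum_k\|\Phi_k\|<\infty$, and $\Phi=\sum_k\Phi_k$ is invertible on $\ell^2$. Indeed, $\langle Cv,v\rangle=|\Phi^*T^*v|^2$, so one can take $\vartheta_i=K\|\Phi_i\|\|\Phi^{-1}\|$.
\item $\varepsilon_i=\sigma_i\eta_i$, with $\eta_i$ as in (a) and a non-zero real volatility $\sigma_i=\sigma(\eta_{i-1},\eta_{i-2},\dots)\in L^4$ such that $\sum_i\|\sigma_i-\sigma_i'\|_4<\infty$. Here $C$ is $\E\sigma_0^2$ times the covariance of $\eta_0$.
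\end{enumerate}
For independent errors, Assumption~\ref{ass_tune} holds with $b=1$, $\ell=0$ and $R_n=n/\log^4n$. For geometrically decaying $\vartheta_i$, take $\ell=\lceil\log^2n\rceil$, $b=\lceil\log^4n\rceil$ and $R_n=n/\log^8n$. If $\Theta_\ell=O(\ell^{-s})$, suitable blocks allow $R_n=n^\gamma$ for every $0<\gamma<2s/(2s+3)$.

\subsection{Block sums and covariance estimation}
From now on, $K$ denotes constants that do not depend on $n$ or $\rho$, and $n$ is sufficiently large. We write $\preceq$ for the order of self-adjoint operators and ``w.h.p.'' for ``with probability tending to one''. We use Burkholder's inequality for martingale differences in the form
\begin{equation}\label{burk}
\Big\|\sum_iD_i\Big\|_4^2\le K\sum_i\|D_i\|_4^2 .
\end{equation}
Let $e_j$ be defined like $Y_j$, with $\varepsilon_i$ in place of $X_i$, and put
\[
\tilde e_j=\E\big[e_j\mid\eta_i,\ (j-1)(b+\ell)<i\le j(b+\ell)\big].
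\]
The $\tilde e_j$ are i.i.d.\ and centered. Let $\Sigma=\Sigma_n$ be their covariance operator and $\bar e$ their average.

\begin{lemma}\label{lem_blocks}
Under Assumptions~\ref{ass_err} and~\ref{ass_tune} there are $\beta_n=o(1/\log m)$ such that, for all $v\in\Hs$, $u\in\R^m$ and bounded operators $T$,
\begin{align}
&\|\langle e_1-\tilde e_1,v\rangle\|_2^2\le\Theta_\ell^2\langle Cv,v\rangle,\qquad(1-\beta_n)C\preceq\Sigma\preceq(1+\beta_n)C,\label{approx}\\
&\|\langle\tilde e_1,v\rangle\|_4^2\le K\langle\Sigma v,v\rangle,\qquad
\E\Big\|T\sum_ju_j\tilde e_j\Big\|^4\le K|u|^4\big(\tr T\Sigma T^*\big)^2 .\label{moments}
\end{align}
Under $H_0$, moreover, $\sum_p|\hat\lambda_p-\lambda_p|\pto0$.
\end{lemma}

\begin{proof}
Let $\sigma^2=\langle Cv,v\rangle$ and $P_s=\E[\,\cdot\mid\eta_i,i\ge s]-\E[\,\cdot\mid\eta_i,i>s]$. Then $\|P_s\langle\varepsilon_i,v\rangle\|_4\le\vartheta_{i-s}\sigma$, where $\vartheta_k=0$ for $k<0$. We have $\langle e_1,v\rangle=\sum_sP_s\langle e_1,v\rangle$, and $\langle e_1-\tilde e_1,v\rangle$ is the part of this sum with $s\le0$. By \eqref{burk},
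\[
\|\langle e_1,v\rangle\|_4^2\le\frac{K\sigma^2}b\sum_s\Big(\sum_{i=\ell+1}^{\ell+b}\vartheta_{i-s}\Big)^2\le K\Theta^2\sigma^2 .
\]
For $s\le0$ only indices $i-s>\ell$ occur, so orthogonality gives the first bound in \eqref{approx}. The autocovariance of $\langle\varepsilon_i,v\rangle$ at lag $t$ is at most $\sigma^2\sum_k\vartheta_k\vartheta_{k+|t|}$ in absolute value. Summing with weights $\min(|t|/b,1)$ yields $|\E\langle e_1,v\rangle^2-\sigma^2|\le(\Theta^2\ell/b+2\Theta\Theta_\ell)\sigma^2$. This proves \eqref{approx} with $\beta_n=K(\ell/b+\Theta_\ell)$.

The first bound in \eqref{moments} now follows from Jensen's inequality. For the second, expand the squared norm in an orthonormal basis and apply Minkowski's inequality and \eqref{burk}.

By \eqref{moments} and Chebyshev's inequality, the sample covariance of the $\tilde e_j$ differs from $\Sigma$ by $o_P(1)$ in norm and in trace. By \eqref{approx} and the Cauchy--Schwarz inequality, $\|\hat C-C\|\pto0$ and $\tr\hat C\pto\tr C$ under $H_0$. Thus each eigenvalue and the sum of the eigenvalues converge, and Scheff\'e's lemma gives the last claim.
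\end{proof}

\section{Proofs}

\subsection{Proofs of Section~\ref{sec_main}}

Assumptions~\ref{ass_err} and~\ref{ass_tune} are in force until the proof of Proposition~\ref{prop_fixed}. Quantities computed from the eigenvalues $\tilde\lambda_p$ of $\Sigma$ carry a tilde. By \eqref{approx} and the min-max principle, $|\tilde\lambda_p-\lambda_p|\le\beta_n\lambda_p$, and hence
\begin{equation}\label{bias}
|\tilde w_p(\rho)-w_p(\rho)|\le\beta_nw_p(\rho)\qquad\text{for all }p,\rho .
\end{equation}
Since $C$ has infinite rank, $d_2(\rho)\to\infty$ as $\rho\to0$. Choose $\rho_*$ with $r(\rho_*)=2R_n$ and put $I_n=[\rho_*,2\lambda_1]$. Then $\rho_*\to0$, and $1/9\le d_2\le d_1\le r\le2R_n=o(m)$ on $I_n$. In particular, $I_n$ is a union of $O(\log m)$ closed intervals, called \emph{bands}, on each of which $d_2$ varies by at most a factor of two.

Let $A_\rho=(\Sigma+\rho)^{-1}$ and $\mathcal B=\{\psi\in\mathcal V:\TV(\psi)\le1\}$. For $y=(y_1,\dots,y_m)\in\Hs^m$ with sample covariance $\hat C[y]$, define an $m\times m$ matrix and an operator from $\Hs$ to $\R^m$ by
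\[
H_\rho[y]=\frac1m\Big(\big\langle y_i-\bar y,(\hat C[y]+\rho)^{-1}(y_j-\bar y)\big\rangle\Big)_{i,j},\qquad
Z_\rho[y]v=\frac1{\sqrt m}\big(\langle y_j-\bar y,A_\rho^{1/2}v\rangle\big)_j .
\]
With $Z=Z_\rho[y]$ we have
\begin{equation}\label{hat}
Z^*Z+\rho A_\rho=A_\rho^{1/2}(\hat C[y]+\rho)A_\rho^{1/2},\qquad H_\rho[y]=Z(Z^*Z+\rho A_\rho)^{-1}Z^* .
\end{equation}
For a symmetric matrix $D$ let $q(D;\psi)=m\,a(\psi)^\top Da(\psi)-|a(\psi)|^2\tr D$. The numerator of $\hat\Gamma$ is $q(H_\rho[Y];\psi)$, and $\hat d_k(\rho)=\tr H_\rho[Y]^k$.

The first lemma passes to the independent blocks $\tilde Y_j=Y_j-e_j+\tilde e_j$, both under $H_0$ and under alternatives. The truncation in part (a) is a standard way to bound sample covariances from below; compare \citet{kolt}.

\begin{lemma}\label{lem_reduce}
In model \eqref{model}, with arbitrary $\Delta_n$, the following holds.
\begin{enumerate}[(a)]
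\item There are $\epsilon_n=o_P(1)$ with $\hat C[y]+\rho\succeq(1-\epsilon_n)(\Sigma+\rho)$ for all $\rho\ge\rho_*$ and $y\in\{\tilde e,\tilde Y,Y\}$.
\item $\sup_{\rho\ge\rho_*}\|H_\rho[Y]-H_\rho[\tilde Y]\|=o_P(1/m)$ in operator norm.
\item $|\tr H_\rho[\tilde Y]^k-\tr H_\rho[\tilde e]^k|\le1$ for $k=1,2$ and all $\rho>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar g_j$ be the average of $g(i/n)$ over block $j$. Choose an orthonormal basis $u^{(1)},\dots,u^{(m)}$ of $\R^m$ such that $u^{(1)}$ is constant and $(\bar g_j)_j$ lies in the span of $u^{(1)},u^{(2)}$. With $y^{(k)}=\sum_ju_j^{(k)}y_j$ we have $\hat C[y]=m^{-1}\sum_{k\ge2}y^{(k)}\otimes y^{(k)}$. The part $C_-$ of this sum with $k\ge3$ is the same for $\tilde e$ and $\tilde Y$. Both sample covariances are therefore non-negative perturbations of $C_-$ of rank at most one. By interlacing, each perturbation increases the trace of the increasing function $(x/(x+\rho))^k$ by an amount in $[0,1]$. This proves (c).

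It suffices to prove (a) for $\rho=\rho_*$. Let $z_j=A_{\rho_*}^{1/2}\tilde e_j$, so that $\E\|z_j\|^2=\tilde d_1(\rho_*)=o(m)$. For $t>0$ put $f_t(x)=\min(x^2,t^2)$, which is $2t$-Lipschitz. By \eqref{moments}, $\E\langle z_1,v\rangle^2-\E f_t(\langle z_1,v\rangle)\le K/t^2$ for $\|v\|\le1$. Symmetrization and the contraction principle \citep[Lemma~6.3 and Theorem~4.12]{lt} give
\[
\E\sup_{\|v\|\le1}\Big|\frac1m\sum_jf_t(\langle z_j,v\rangle)-\E f_t(\langle z_1,v\rangle)\Big|\le Kt\sqrt{\tilde d_1(\rho_*)/m}.
\]
Letting $t\to\infty$ slowly, we obtain $m^{-1}\sum_jz_j\otimes z_j\succeq\E z_1\otimes z_1-o_P(1)\Id$. Removing the terms $m^{-1}z^{(k)}\otimes z^{(k)}$, $k=1,2$, costs $O_P(\tilde d_1(\rho_*)/m)=o_P(1)$ in norm. Thus $C_-+\rho_*\succeq(1-o_P(1))(\Sigma+\rho_*)$, which gives (a) for $\tilde e$ and $\tilde Y$. Next, by \eqref{approx},
\begin{equation}\label{zeta}
\sup_{\rho\ge\rho_*}\|Z_\rho[Y]-Z_\rho[\tilde Y]\|^2\le\frac1m\sum_j\|A_{\rho_*}^{1/2}(e_j-\tilde e_j)\|^2=O_P(m\Theta_\ell^2)=o_P(m^{-2}).
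\end{equation}
Let $Qv=(Z_\rho[Y]v,\sqrt\rho A_\rho^{1/2}v)\in\R^m\oplus\Hs$, and define $\tilde Q$ in the same way from $\tilde Y$. By \eqref{hat}, part (a) for $\tilde Y$ says that $\|\tilde Qv\|\ge(1-o_P(1))\|v\|$. By \eqref{zeta} the same holds for $Q$, which is (a) for $Y$.

Finally, $H_\rho[Y]$ and $H_\rho[\tilde Y]$ are the compressions to $\R^m$ of the orthogonal projections $P$ and $\tilde P$ on the ranges of $Q$ and $\tilde Q$. W.h.p., the operator $(\Id-\tilde P)P=(\Id-\tilde P)(Q-\tilde Q)(Q^*Q)^{-1}Q^*$ has norm at most $2\|Q-\tilde Q\|$ for all $\rho\ge\rho_*$, and so has $(\Id-P)\tilde P$. Since $P-\tilde P=P(\Id-\tilde P)-(\Id-P)\tilde P$, (b) follows from \eqref{zeta}.
\end{proof}

Let $\xi_{jp}$ be the standardized score of $\tilde e_j$ along the $p$-th eigenvector of $\Sigma$. The sequences $\xi_j=(\xi_{jp})_p$ are independent, and
\begin{equation}\label{scores}
\E\xi_{jp}=0,\qquad\E\xi_{jp}\xi_{jp'}=\indi[p=p'],\qquad\Big\|\sum_pt_p\xi_{jp}\Big\|_4\le K|t|\quad(t\in\ell^2).
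\end{equation}
For $c\in\ell^1$ and $\phi,\psi\in\mathcal V$ define
\[
U(c;\phi,\psi)=\sum_pc_p\sum_{i\ne j}a_i(\phi)a_j(\psi)\xi_{ip}\xi_{jp},\qquad
V(c;\phi,\psi)=\sum_pc_p\Big(G_p(\phi)G_p(\psi)-\int\phi\psi\Big).
\]
The next lemma removes the estimated covariance from the statistic.

\begin{lemma}\label{lem_plugin}
Let $H_\rho=H_\rho[\tilde e]$. Uniformly in $\rho\in I_n$ and $\psi\in\mathcal B$,
\[
q(H_\rho;\psi)=U(\tilde w(\rho);\psi,\psi)+o_P(1)\sqrt{d_2(\rho)},\qquad
\tr H_\rho^2=d_2(\rho)\big(1+o_P(1/\log m)\big).
\]
For deterministic $\rho_n\in I_n$, also $\tr H_{\rho_n}/d_1(\rho_n)\pto1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a deterministic bound.} Let $Z=Z_\rho[\tilde e]$ and
\[
E_\rho=A_\rho^{1/2}(\hat C[\tilde e]-\Sigma)A_\rho^{1/2},\qquad H_\rho^\circ=ZZ^*,\qquad N_\rho=\frac1m\operatorname{diag}\big(\|A_\rho^{1/2}\tilde e_j\|^2\big)_j .
\]
Since $\Id+E_\rho=Z^*Z+\rho A_\rho\succeq Z^*Z$, the operator $T=Z(\Id+E_\rho)^{-1/2}$ is a contraction. By \eqref{hat}, $H_\rho=TT^*$ and $H_\rho^\circ-H_\rho=TE_\rho T^*$. Therefore
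\begin{equation}\label{key}
\|H_\rho^\circ-H_\rho\|_\HS\le\|E_\rho\|_\HS,\qquad|\tr(H_\rho^\circ-H_\rho)|\le\|E_\rho\|_\HS\|H_\rho\|_\HS .
\end{equation}
These inequalities do not require $E_\rho$ to be small. Separating the diagonal terms in $\|A_\rho^{1/2}\sum_ja_j(\psi)\tilde e_j\|^2$ gives
\begin{equation}\label{decomp}
q(H_\rho;\psi)-U(\tilde w(\rho);\psi,\psi)=q(D_\rho;\psi)+|a(\psi)|^2\|A_\rho^{1/2}\bar e\|^2,\qquad D_\rho=H_\rho-H_\rho^\circ+N_\rho .
\end{equation}

\emph{Step 2: size of the error.} The function $\omega(\rho)=\|E_\rho\|_\HS+\|N_\rho\|_\HS+\|A_\rho^{1/2}\bar e\|^2$ is non-increasing and bounds $\|D_\rho\|_\HS$. By independence and \eqref{moments}, $\E\omega(\rho)^2\le Kd_1(\rho)^2/m$. Applying this at the left endpoint of each band, we get
\begin{equation}\label{omega}
\E\sup_{\rho\in I_n}\frac{\omega(\rho)^2}{d_2(\rho)}\le\frac{KR_n\log m}m=o(\log^{-2}m).
\end{equation}
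We have $\|H_\rho^\circ\|_\HS=\|Z^*Z\|_\HS=\|\Sigma A_\rho+E_\rho\|_\HS$, so $\|H_\rho\|_\HS$ differs from $\tilde d_2(\rho)^{1/2}$ by at most $2\omega(\rho)$. With \eqref{bias}, this proves the claim on $\tr H_\rho^2$. The claim on $\tr H_{\rho_n}$ follows from \eqref{key}, \eqref{omega} and $\tr H^\circ_{\rho_n}=\tilde d_1(\rho_n)(1+O_P(m^{-1/2}))$.

\emph{Step 3: random permutations.} Let $D$ be a fixed symmetric matrix, $\pi$ a uniform permutation, and $D^\pi=(D_{\pi(i)\pi(j)})$. We claim that, for an absolute constant $c_0>0$,
\begin{equation}\label{perm}
\Prob\Big(\sup_{\psi\in\mathcal B}|q(D^\pi;\psi)|>t\|D\|_\HS\Big)\le4(m+1)^4e^{-c_0t},\qquad t\ge1 .
\end{equation}
Put $x^k=(\indi[j\le k]-k/m)_{j\le m}$. By summation by parts, $\sqrt m\,a(\psi)=\sum_{k<m}s_kx^k$, where $s_k=\sqrt m(a_k(\psi)-a_{k+1}(\psi))$ and $\sum_k|s_k|\le\TV(\psi)$. So the supremum is at most
\[
\max_{k\le l<m}\big|(x^k)^\top D^\pi x^l-(k/m-kl/m^2)\tr D\big| .
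\]
Let $\upsilon_1,\dots,\upsilon_m$ be i.i.d.\ uniform on $[0,1]$ and $y^k=(\indi[\upsilon_j\le k/m]-k/m)_j$. For a vector $y$ with independent centered entries bounded by $2$, the Hanson--Wright inequality \citep{rv} gives $\Prob(|y^\top Dy-\E y^\top Dy|>t\|D\|_\HS)\le2e^{-c_0t}$ for $t\ge1$. Apply it to $y^k\pm y^l$. By polarization, $(y^k)^\top Dy^l$ deviates from its mean $(k/m-kl/m^2)\tr D$ by more than $t\|D\|_\HS$ with probability at most $4e^{-c_0t}$.

Now condition on the event that exactly $k$ of the $\upsilon_j$ are at most $k/m$ and exactly $l$ are at most $l/m$. Then $(y^k)^\top Dy^l$ has the law of $(x^k)^\top D^\pi x^l$. The event has probability at least $(m+1)^{-2}$, because a binomial law with integer mean has its mode at the mean. A union bound over $k,l$ proves \eqref{perm}.

\emph{Step 4: uniformity in $\rho$.} The matrices $H_\rho$, $H_\rho^\circ$ and $N_\rho$ are non-negative, continuous in $\rho$, and non-increasing for $\preceq$. W.h.p.\ the sum of their traces is at most $2m$ on $I_n$, since $\tr H_\rho\le m$ and $\tr H_\rho^\circ\le\tr N_{\rho_*}=o_P(m)$. On this event, choose a grid of at most $2m^3+2$ points, including the endpoints of $I_n$, such that this sum changes by at most $m^{-2}$ between neighbors. Between neighbors, $D_\rho$ then changes by at most $m^{-2}$ in trace norm, and $q(D_\rho;\psi)$ by at most $2/m$.

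Permuting the i.i.d.\ variables $\tilde e_j$ by an independent $\pi$ preserves their joint law. It leaves the event, the grid and $\omega$ unchanged, and turns $D_\rho$ into $D_\rho^\pi$. We may thus apply \eqref{perm} conditionally at all grid points, with $t$ a large multiple of $\log m$. Rounding $\rho$ up to the grid, we find that w.h.p.
\[
\sup_{\psi\in\mathcal B}|q(D_\rho;\psi)|\le K\omega(\rho)\log m+2/m\qquad\text{for all }\rho\in I_n .
\]
Together with \eqref{decomp} and \eqref{omega}, this completes the proof.
\end{proof}

Let $\phi_{jk}$, $j\ge0$, $0\le k<2^j$, be the $L^2$-normalized Haar wavelets, and let $\Pi_J$ be the projection on the levels $j<J$. Bounding each coefficient by the oscillation of $\psi$ on the support gives
\begin{equation}\label{haar}
\sum_k\Big|\int\psi\phi_{jk}\Big|\le2^{-j/2}\TV(\psi).
\end{equation}
For $F\in\{U,V\}$ write $[F(c)]=\sup_{\psi\in\mathcal B}|F(c;\psi,\psi)|$.

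\begin{lemma}\label{lem_chain}
Let $F\in\{U,V\}$, and let $w$ and $d_2$ be computed from any sequence as in Section~\ref{sec_stat}. With constants that do not depend on this sequence,
\begin{enumerate}[(a)]
\item $\|F(c;\phi,\psi)\|_4\le K|c|\,\|\phi\|_{L^2}\|\psi\|_{L^2}$;
\item $\big\|\sup_{\psi\in\mathcal B}|F(c;\psi,\psi)-F(c;\Pi_J\psi,\Pi_J\psi)|\big\|_4\le K2^{-J/4}|c|$, and in particular $\|[F(c)]\|_4\le K|c|$;
\item $\big\|\sup_{\rho'\le s\le\rho}[F(w(s)-w(\rho))]\big\|_4\le K(d_2(\rho')-d_2(\rho))^{1/2}$ for $0<\rho'<\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $V$, use \eqref{burk}. The form $U$ is the sum over $i$ of the martingale differences $\sum_pc_p\xi_{ip}y_{ip}$, where $y_{ip}=\sum_{j<i}s_{ij}\xi_{jp}$ and $s_{ij}=a_i(\phi)a_j(\psi)+a_j(\phi)a_i(\psi)$. Applying \eqref{scores} conditionally, and then Minkowski's inequality and \eqref{burk}, we obtain
\begin{equation}\label{increment}
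\Big\|\sum_pc_p\xi_{ip}y_{ip}\Big\|_4^2\le K\Big\|\sum_pc_p^2y_{ip}^2\Big\|_2\le K|c|^2\sum_js_{ij}^2 .
\end{equation}
Another application of \eqref{burk} gives (a).

(b) We have $F(c;\Pi_J\psi,\Pi_J\psi)\to F(c;\psi,\psi)$ for all $\psi\in\mathcal B$, almost surely. For $U$ this is clear. For $V$ it follows by dominated convergence, since $G_p(\Pi_J\psi)=-\int B_p^J\,d\psi$ with $B_p^J$ the dyadic linear interpolation of $B_p$. By \eqref{haar}, the supremum is therefore at most
\[
\sum_{\max(j,j')\ge J}2^{-(j+j')/2}\max_{k,k'}|F(c;\phi_{jk},\phi_{j'k'})| .
\]
By (a), the maximum has $L^4$ norm at most $K2^{(j+j')/4}|c|$. Summation gives the first bound, and $J=0$ the second.

(c) The weights are monotone in the offset, so $|w(s)-w(s')|^2\le|d_2(s)-d_2(s')|$. Parametrize by $d_2(s)$ and divide its range, of length $\delta$, dyadically. By (b), the largest of the $2^i$ increments at level $i$ has $L^4$ norm at most $K2^{i/4}(2^{-i}\delta)^{1/2}$. These bounds sum to $K\sqrt\delta$. The paths are continuous for the seminorm $[\,\cdot\,]$ by dominated convergence, as $w_p(s)\le\lambda_p/s$, and (c) follows.
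\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_uniform}]
Lemmas~\ref{lem_reduce}(b) and~\ref{lem_plugin} give $\hat r(\rho_*)/(2R_n)\pto1$, and Lemma~\ref{lem_blocks} gives $\hat\lambda_1\pto\lambda_1$. As $\hat r$ is monotone, $\hat{\mathcal R}\subset I_n$ w.h.p. We prove the approximation on $I_n\times\mathcal B$.

Applying Lemma~\ref{lem_chain} on each band shows that the suprema over $I_n$ of $[U(\tilde w)]/\sqrt{d_2}$ and $[V(w)]/\sqrt{d_2}$ are $O_P(\log^{1/4}m)$. Hence, by Lemmas~\ref{lem_reduce}(b) and~\ref{lem_plugin}, uniformly on $I_n\times\mathcal B$,
\begin{equation}\label{reduced}
\hat\Gamma(\rho,\psi)=\frac{U(\tilde w(\rho);\psi,\psi)}{\sqrt{2d_2(\rho)}}+o_P(1),\qquad\frac{\hat d_2(\rho)}{d_2(\rho)}=1+o_P(1).
\end{equation}

\emph{Discretization.} Choose $N=O(\log^3m)$ points $\rho^{(k)}$ in $I_n$, including the endpoints, such that $d_2$ and $\tilde d_2$ change by at most a factor $1+\log^{-2}m$ between neighbors. Choose $J$ with $2^J\asymp\log^4m$. We make three replacements in $U(\tilde w)/\sqrt{2d_2}$ and in $\Gamma_\lambda=V(w)/\sqrt{2d_2}$, and bound their uniform errors by Lemma~\ref{lem_chain}. Rounding $\rho$ up to the grid costs $O_P(N^{1/4}/\log m)+o_P(1)$. Replacing $w$ by $\tilde w$ in $V$ at the grid points costs $O_P(N^{1/4}\beta_n)$, by \eqref{bias}. Replacing $\psi$ by $\Pi_J\psi$ then costs $O_P(N^{1/4}2^{-J/4})$. All three errors are $o_P(1)$.

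Let $c^k=\tilde w(\rho^{(k)})/\sqrt{2d_2(\rho^{(k)})}$, so that $|c^k|\le1$. Let $\mathbf U$ and $\mathbf V$ be the vectors with entries $U(c^k;\phi,\phi')$ and $V(c^k;\phi,\phi')$, where $\phi,\phi'$ run through the wavelets of level below $J$. Their dimension is $\nu\le N4^J=O(\log^{11}m)$. By \eqref{haar}, it suffices to couple them so that $\|\mathbf U-\mathbf V\|_\infty\pto0$. By Strassen's theorem \citep[Section~11.6]{dudley}, this is possible if the Prokhorov distance of their laws, for the maximum norm, tends to zero. The bridges are then drawn from their conditional law given $\mathbf V$.

\emph{Gaussian replacement.} We use Lindeberg's method, which is classical for multilinear forms \citep{rotar}; see \citet{caihu} for recent chaos approximations of canonical $U$-statistics. Write $B_p(t)=W_p(t)-tW_p(1)$ with Wiener processes $W_p$ independent of the data, and put $\zeta_{jp}=\sqrt m\,(W_p(j/m)-W_p((j-1)/m))$. Let $U^\zeta$ and $\mathbf U^\zeta$ be defined with $\zeta$ in place of $\xi$.

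Fix $\epsilon>0$ and a Borel set $\mathcal O\subset\R^\nu$, with $\epsilon$-neighborhood $\mathcal O^\epsilon$. Convolving $\indi_{\mathcal O^{\epsilon/2}}$ with a smooth product density supported in $(-\epsilon/2,\epsilon/2)^\nu$ gives a function $f$ with $\indi_{\mathcal O}\le f\le\indi_{\mathcal O^\epsilon}$ and third partial derivatives bounded by $K\epsilon^{-3}$. Replace $\xi_i$ by $\zeta_i$ for one $i$ at a time. The part of $\mathbf U$ that involves index $i$ is linear in $\xi_i$, so its first two conditional moments given the other variables do not change. Since $|a_i(\phi)|\le(2^J/m)^{1/2}$, the computation in \eqref{increment}, with the sum over all $j\ne i$, bounds the $L^4$ norm of each of its entries by $K(2^J/m)^{1/2}$. Taylor's formula gives
\[
|\E f(\mathbf U)-\E f(\mathbf U^\zeta)|\le K\epsilon^{-3}\nu^3\,m\,(2^J/m)^{3/2}\to0
\]
uniformly in $\mathcal O$. So the Prokhorov distance between the laws of $\mathbf U$ and $\mathbf U^\zeta$ tends to zero.

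Finally, let $\bar\phi$ be obtained by averaging $\phi$ over each cell $((j-1)/m,j/m]$. Then $\sum_ja_j(\phi)\zeta_{jp}=G_p(\bar\phi)$, and
\[
U^\zeta(c;\phi,\phi')=V(c;\bar\phi,\bar\phi')-\sum_pc_p\sum_ja_j(\phi)a_j(\phi')(\zeta_{jp}^2-1).
\]
For $c=c^k$, the last sum has $L^2$ norm at most $K(2^J/m)^{1/2}$. A wavelet has at most three jumps, so $\|\phi-\bar\phi\|_{L^2}^2\le3\cdot2^J/m$. Lemma~\ref{lem_chain}(a) now yields $\E\|\mathbf U^\zeta-\mathbf V\|_\infty\le K\nu(2^J/m)^{1/2}\to0$.
\end{proof}

The next lemma is the source of the constant $2$. It also covers sequences with finitely many positive terms, such as $\hat\lambda$.

\begin{lemma}\label{lem_tail}
For every sequence $\lambda$ as in Section~\ref{sec_stat} there is a random variable $\Xi_\lambda$ such that
\[
\Gamma_\lambda(\rho,\psi)-\pen(d_2(\rho),\psi)\le\Xi_\lambda-\tfrac12L(d_2(\rho))^{1/4}-\tfrac12\TV(\psi)^3\qquad\text{for all }0<\rho\le2\lambda_1,\ \psi\in\mathcal S,
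\]
and $\sup_\lambda\Prob(\Xi_\lambda>x)\to0$ as $x\to\infty$. In particular, $\sup_\lambda c_\alpha(\lambda)<\infty$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. For integers $k\ge-4$ and $i\ge0$, let $Z_{k,i}$ be the supremum of $\Gamma_\lambda(\rho,\psi)$ over $2^k\le d_2(\rho)\le2^{k+1}$ and $\psi\in\mathcal S$ with $2^i\le\TV(\psi)\le2^{i+1}$. Empty index sets are omitted. Lemma~\ref{lem_chain} and homogeneity in $\psi$ give $\|Z_{k,i}\|_4\le K4^i$. Put
\[
y_{k,i}=\sqrt{2L(2^k)}+\tfrac12L(2^k)^{1/4}+\tfrac12 8^i,\qquad\Xi_\lambda=\sup_{k,i}(Z_{k,i}-y_{k,i}).
\]
The asserted inequality holds by construction. Given the moment bound, it suffices to bound $\Prob(Z_{k,i}>y_{k,i})$ by a summable array that does not depend on $\lambda$. Let $k_0$ be a large constant. For $k<\max(k_0,64i)$, Markov's inequality gives the bound $K2^{-4i}$, which is summable over these pairs.

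Let $k\ge\max(k_0,64i)$. Denote the $p$-th summand of $\Gamma_\lambda$ by $\chi_p(\rho,\psi)$, and the supremum of $w_p$ over the offsets in question by $\bar w_p$. Then $\bar w_p\le1$, $\sum_p\bar w_p<\infty$ and $\sum_p\bar w_p^2\le2^{k+1}$. Thus
\[
|\chi_p|\le\bar\chi_p:=2^{-k/2}4^{i+1}\bar w_p(1+\|B_p\|_\infty^2),\qquad\sum_p\E\bar\chi_p^4\le K2^{8i-k}.
\]
Let $u=2^{-k/4}$, and let $\chi_p'$ be the centered version of $\chi_p\indi[\bar\chi_p\le u]$. Then
\[
\E\sup\Big|\sum_p(\chi_p-\chi_p')\Big|\le2u^{-3}\sum_p\E\bar\chi_p^4\le K2^{-k/8},
\]
so $Z'=\sup\sum_p\chi_p'$ satisfies $\E Z'\le K4^i$. The processes $\chi_p'$ are independent, centered and bounded by $2u$, and their variances sum to at most one. For such processes, Theorem~1.1(c) of \citet{kleinrio} states that
\[
\Prob(Z'\ge\E Z'+x)\le\exp\Big(-\frac{x^2}{2+8u\,\E Z'+6ux}\Big),\qquad x>0 .
\]
It is formulated for finite sums and countable index sets, and extends to our case by separability and $\sum_p\E\bar\chi_p<\infty$. Hence, for some constant $K_1$,
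\[
\Prob(Z_{k,i}>K_14^i+x)\le\exp\Big(-\frac{x^2}{2+K2^{-k/8}(1+x)}\Big)+K2^{-k/8}.
\]
Take $x=\sqrt{2\log k}+\frac14(\log k)^{1/4}+i$. If $k_0$ is large, then $K_14^i+x\le y_{k,i}$. As $x\le Kk$, the right-hand side is at most
\[
Ke^{-x^2/2}+K2^{-k/8}\le Kk^{-1}e^{-(\log k)^{3/4}/4}e^{-i^2/2}+K2^{-k/8}.
\]
This is summable over $k\ge\max(k_0,64i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_level}]
Write $\Gamma^{\pen}_\lambda=\Gamma_\lambda-\pen(d_2,\cdot)$ and
\[
\mathcal K_N=[\lambda_1/N,2\lambda_1]\times\{\psi\in\Psi:\TV(\psi)\le N\}.
\]
On $\mathcal K_N$, the process $\Gamma_\lambda^{\pen}$ is continuous in $\rho$, uniformly in $\psi$. By Lemma~\ref{lem_tail}, $M(\lambda)$ is finite. Since $d_2(\rho)\to\infty$ as $\rho\to0$, the same lemma shows that the supremum of $\Gamma_\lambda^{\pen}+\frac14\TV^3$ over $((0,2\lambda_1]\times\Psi)\setminus\mathcal K_N$ tends to $-\infty$ almost surely as $N\to\infty$.

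\emph{Convergence.} Fix $0<\epsilon<1/4$. We have $\hat r(\epsilon\lambda_1)=O_P(1)$, so w.h.p.
\[
[\epsilon\lambda_1,(1-\epsilon)\lambda_1]\subset\hat{\mathcal R}\subset(0,(1+\epsilon)\lambda_1].
\]
Both $\hat\Gamma$ and $\Gamma_\lambda$ are homogeneous of degree two in $\psi$, and $\TV\ge1$ on $\Psi$. Also $|L(d)-L(d')|\le|\log(d/d')|$. By Theorem~\ref{thm_uniform} and \eqref{reduced}, the expression in braces in \eqref{Mn} therefore differs w.h.p.\ from a copy of $\Gamma_\lambda^{\pen}$ by at most $\epsilon\TV(\psi)^3$ on $\hat{\mathcal R}\times\Psi$. Thus $M_n$ lies w.h.p.\ between the supremum of $\Gamma_\lambda^{\pen}-\epsilon\TV^3$ over the smaller interval and that of $\Gamma_\lambda^{\pen}+\epsilon\TV^3$ over the larger one. By the first paragraph, both bounds tend to $M(\lambda)$ almost surely as $\epsilon\to0$. Hence $M_n\dto M(\lambda)$.

\emph{Continuity of the law.} Let $M^N$ be the supremum defining $M(\lambda)$, restricted to $\mathcal K_N$. Almost surely $M(\lambda)=M^N$ for large $N$, so it suffices to show that $M^N$ has no atoms whenever $\mathcal K_N\neq\emptyset$. By \eqref{haar}, there is a $J$ with $\|\Pi_J\psi\|_{L^2}\ge1/2$ on $\mathcal K_N$. The vector $z=(G_1(\phi_{jk}))_{j<J,k}$ is standard normal and independent of $B_1-B_1^J,B_2,B_3,\dots$. Given the latter, $M^N$ is a finite supremum of functions $z\mapsto s(t^\top z+s')^2+s''$, with $|t|\ge1/2$ and $s\ge s_0>0$ for a fixed $s_0$.

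So $M^N$ is convex in $z$. Comparing $z$ with $z\pm\epsilon t/|t|$ shows that its maximum over a closed ball of radius $\epsilon$ exceeds its value at the center by at least $s_0\epsilon^2/4$. Hence it is not constant on any ball. Each level set is then contained in the boundary of a convex set and has Lebesgue measure zero.

\emph{Critical values.} Let $\lambda'\to\lambda$ in $\ell^1$, and use the same bridges for all sequences. The weights satisfy $|w_p'(\rho)-w_p(\rho)|\le|\lambda_p'-\lambda_p|/\rho$, so $\Gamma_{\lambda'}^{\pen}\to\Gamma_\lambda^{\pen}$ in probability, uniformly on each $\mathcal K_N$. Lemma~\ref{lem_tail} controls the complement uniformly, because $d_2'(\lambda_1/N)\to d_2(\lambda_1/N)$, which is large for large $N$. Thus $M(\lambda')\pto M(\lambda)$.

Let $\mathsf F$ be the distribution function of $M(\lambda)$. Since it is continuous, the distribution functions converge uniformly, and $\mathsf F(c_\alpha(\lambda'))\to1-\alpha$. By Lemma~\ref{lem_blocks}, $\mathsf F(c_\alpha(\hat\lambda))\pto1-\alpha$. As $\mathsf F(M_n)$ is asymptotically uniform, the rejection probability tends to $\alpha$.
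\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_power}]
By Lemma~\ref{lem_tail} it suffices to show $M_n\pto\infty$. Write $\rho=\rho_n\in I_n$, $\tau=\tau_n$ and $d_k=d_k(\rho)$. Choose $\epsilon>0$ and $\psi\in\Psi$ such that $\kappa_\psi=\int\psi g$ satisfies
\begin{equation}\label{margin}
\kappa_\psi^2\tau\ge2(1+\epsilon)\sqrt{d_2L(d_2)}
\end{equation}
for large $n$. The statistic is even in $\psi$, so assume $\kappa_\psi>0$. Passing to subsequences, we may assume that $d_2$ is bounded or tends to infinity, and that $\tau/m$ tends to zero or is bounded away from zero. In all cases $\sqrt{d_2}=o(\tau)$.

\emph{The offset is admissible.} Lemma~\ref{lem_reduce}(a) at $\rho_*$ gives $\hat\lambda_1\ge\lambda_1-o_P(1)$. By Lemmas~\ref{lem_reduce} and~\ref{lem_plugin},
\begin{equation}\label{dims}
\hat d_k(\rho)=\tr H_\rho[\tilde e]^k+O_P(1)=d_k(1+o_P(1))+O_P(1),\qquad k=1,2 .
\end{equation}
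If $d_2\to\infty$, then $\hat r(\rho)/r(\rho)\pto1$. If $d_2$ is bounded, then so is $d_1$, and $\hat r(\rho)=O_P(1)$ because $\hat d_2(\rho)\ge1/4$ for $\rho\le\hat\lambda_1$. In both cases $\rho\in\hat{\mathcal R}$ w.h.p.

\emph{A variational bound.} Let $a=a(\psi)$, $\delta=\sqrt{mb}\,\Delta_n$ and $\gamma_j=m^{-1/2}(\bar g_j-m^{-1}\sum_l\bar g_l)$. Then $|\gamma|\le K$. Since $g$ is bounded and a.e.\ continuous, $\kappa_n:=a^\top\gamma\to\kappa_\psi$. Put $C_0=\hat C[\tilde e]$ and $S_u=\sum_ju_j\tilde e_j$. Then
\[
\tilde S:=\sum_ja_j\tilde Y_j=S_a+\kappa_n\delta,\qquad
\hat C[\tilde Y]=C_0+\frac1m\big(|\gamma|^2\delta\otimes\delta+\delta\otimes S_\gamma+S_\gamma\otimes\delta\big).
\]
By Lemma~\ref{lem_reduce}(b), the squared norm in \eqref{gammahat} equals $T+o_P(1)$, where $T=\langle\tilde S,(\hat C[\tilde Y]+\rho)^{-1}\tilde S\rangle$. For every $x$ we have $T\ge2\langle\tilde S,x\rangle-\langle x,(\hat C[\tilde Y]+\rho)x\rangle$. Write $(x,y)_0=\langle x,(C_0+\rho)^{-1}y\rangle$ and take $x=(C_0+\rho)^{-1}y$. This gives, for every $y\in\Hs$,
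\begin{equation}\label{variational}
T\ge2(\tilde S,y)_0-(y,y)_0-\frac1m\Big(|\gamma|^2(\delta,y)_0^2+2(\delta,y)_0(S_\gamma,y)_0\Big).
\end{equation}
We claim that, for $u,u'\in\{a,\gamma\}$,
\begin{equation}\label{orders}
(\delta,\delta)_0=\tau(1+o_P(1)),\qquad(\delta,S_u)_0=O_P(\sqrt\tau),\qquad(S_u,S_{u'})_0=O_P(d_1).
\end{equation}
By \eqref{approx} and $mb/n\to1$, we have $\langle\delta,A_\rho\delta\rangle\sim\tau$. Lemma~\ref{lem_reduce}(a) thus gives the upper bound in the first claim and, with \eqref{moments}, the third claim. For the lower bound, let $x=A_\rho\delta$, which is deterministic. Then $(\delta,\delta)_0\ge\langle\delta,x\rangle^2/\langle x,(C_0+\rho)x\rangle$, and the denominator is $\langle\delta,x\rangle(1+O_P(m^{-1/2}))$ by \eqref{moments}. For the second claim, permute the $\tilde e_j$ at random, which changes neither their law nor $C_0$. Since $\sum_ju_j=0$, the variable $(\delta,S_u)_0$ has conditional mean zero and conditional variance
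\[
\frac{|u|^2}{m-1}\sum_j(\delta,\tilde e_j-\bar e)_0^2\le\frac{m|u|^2}{m-1}(\delta,\delta)_0 .
\]
This proves \eqref{orders}.

\emph{Case $\tau/m\to0$.} Take $y=\tilde S$ in \eqref{variational}. The last term is $O_P((\tau^2+\tau d_1)/m)=o_P(\tau)$, so
\[
T\ge(S_a,S_a)_0+(\kappa_\psi^2-o_P(1))\tau .
\]
By \eqref{dims} and Lemmas~\ref{lem_plugin} and~\ref{lem_chain}(a), $(S_a,S_a)_0-|a|^2\hat d_1(\rho)=O_P(\sqrt{d_2})=o_P(\tau)$. Hence
\[
\hat\Gamma(\rho,\psi)\ge\frac{(\kappa_\psi^2-o_P(1))\tau}{\sqrt{2\hat d_2(\rho)}} .
\]
If $d_2$ is bounded, this tends to infinity while the penalty is $O_P(1)$. If $d_2\to\infty$, it is at least $(1+\epsilon-o_P(1))\sqrt{2L(d_2)}$ by \eqref{margin}, while the penalty is $(1+o_P(1))\sqrt{2L(d_2)}$. In both cases $M_n\pto\infty$.

\emph{Case $\liminf\tau/m>0$.} Let $s=\sqrt{md_1}$, so that $d_1=o(s)$, $s=o(m)$ and $s=o(\tau)$. Take $y=(s/\tau)\delta$. By \eqref{orders}, the three terms in \eqref{variational} are $(2\kappa_\psi+o_P(1))s$, $O_P(s^2/\tau)$ and $O_P(s^2/m)$. As $\hat d_2(\rho)\le\hat d_1(\rho)=O_P(d_1)$, the numerator of $\hat\Gamma(\rho,\psi)$ exceeds $\kappa_\psi s$ w.h.p., and so $\hat\Gamma(\rho,\psi)\ge m^{1/4}$ w.h.p. The penalty is $O(\sqrt{L(m)})$ because $\hat d_2\le m$. Again $M_n\pto\infty$.
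\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_fixed}]
The process $\mathbb B_n(t)=n^{-1/2}\sum_{i\le nt}(X_i-\bar X_n)$ converges weakly to the continuous bridge $\mathbb B=\sum_p\sqrt{\lambda_p}B_pv_p$, which we extend by zero. By Skorokhod's representation we may assume uniform convergence. Summation by parts gives
\[
\frac1{\sqrt n}\sum_{i=1}^nh\Big(\frac{i-k}n\Big)(X_i-\bar X_n)=-\sum_{j=0}^{n-1}\Big(h\Big(\frac{j+1-k}n\Big)-h\Big(\frac{j-k}n\Big)\Big)\mathbb B_n\Big(\frac jn\Big).
\]
Uniformly in $k$, this differs from $-\int_{-1}^1\mathbb B(k/n+y)\,dh(y)$ by at most
\[
\TV(h)\Big(\sup_t\|\mathbb B_n(t)-\mathbb B(t)\|+\sup_{|s-t|\le1/n}\|\mathbb B(s)-\mathbb B(t)\|\Big)\to0 .
\]
The map $t\mapsto\int\mathbb B(t+y)\,dh(y)$ is continuous. With Parseval's identity, this proves the claim for the weight $(C+\lambda_1)^{-1/2}$. Finally, $(\check C+\check\lambda_1)^{-1}\to(C+\lambda_1)^{-1}$ in operator norm in probability, and Slutsky's lemma applies.
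\end{proof}

\subsection{Proofs of Section~\ref{sec_opt}}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
(a) Take any sequence of elements of $\mathcal A_n(c)$, with associated offsets $\rho_n$. Then $\rho_n\to0$, $r(\rho_n)\le K_0^2D_n=o(R_n)$, and \eqref{powercond} holds. Theorem~\ref{thm_power} applies, since the test does not depend on $\mu$.

(b) Following \citet{spokoiny} and \citet{ingster}, we mix random sign priors over well separated scales. Fix $c<c'<2$ and $s\in(0,1]$ with $(1+s)c'^2<4$. Let $L_n=L(D_n)$, $q_n=\log D_n$ and $N=\lfloor\log D_n/(4\log q_n)\rfloor$, so that $\log N\sim L_n$. For $k=1,\dots,N$ define $\rho_k$ and disjoint index sets $\mathcal I_k$ by
\[
d_2(\rho_k)=D_{n,k}:=q_n^{2k}\sqrt{D_n}\in[\sqrt{D_n},D_n],\qquad\mathcal I_k=\{p:\ D_{n,k}/q_n<p\le q_nD_{n,k}\}.
\]
Since $w_p\le\min(1,d_1/p)$, Assumption~\ref{ass_reg} gives
\begin{equation}\label{mass}
\sum_{p\notin\mathcal I_k}w_p(\rho_k)^2\le\frac{D_{n,k}}{q_n}+\frac{d_1(\rho_k)^2}{q_nD_{n,k}}\le\frac{(1+K_0^2)D_{n,k}}{q_n}.
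\end{equation}
Let $\bar g=n^{-1}\sum_ig(i/n)$ and $\varsigma_n^2=\sum_i(g(i/n)-\bar g)^2\sim n\sigma_g^2$. For $p\in\mathcal I_k$ put $t_p^2=c'(L_n/D_{n,k})^{1/2}w_p(\rho_k)$. Draw $k$ uniformly, draw independent symmetric signs $\epsilon_p$, and set
\[
\Delta=\frac1{\varsigma_n}\sum_{p\in\mathcal I_k}\epsilon_pt_p\sqrt{\lambda_p}\,v_p,\qquad\mu=-\bar g\Delta .
\]
By \eqref{mass}, uniformly in $k$,
\[
\varsigma_n^2\|(C+\rho_k)^{-1/2}\Delta\|^2=\sum_{p\in\mathcal I_k}t_p^2w_p(\rho_k)=(c'-o(1))\sqrt{D_{n,k}L_n}.
\]
As $L_n\ge L(D_{n,k})$, the prior is supported in $\mathcal A_n(c)$ for large $n$.

Under $\Prob_{0,0}$, the variables $z_p=\sum_i(g(i/n)-\bar g)\langle X_i,v_p\rangle/(\varsigma_n\sqrt{\lambda_p})$ are i.i.d.\ standard normal. The likelihood ratio of the mixture is
\[
\Lambda=\frac1N\sum_{k=1}^N\Lambda_k,\qquad\Lambda_k=\prod_{p\in\mathcal I_k}e^{-t_p^2/2}\cosh(t_pz_p),
\]
and the $\Lambda_k$ are independent with mean one. For standard normal $z$ and $|t|\le1$, the variable $x=e^{-t^2/2}\cosh(tz)-1$ has mean zero, variance $\cosh(t^2)-1$, and $\E|x|^3\le Kt^6$. For $x\ge-1$,
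\[
(1+x)^{1+s}\le1+(1+s)x+\tfrac12s(1+s)x^2+K|x|^3,
\]
so $\E(1+x)^{1+s}\le\exp(s(1+s)t^4/4+Kt^6)$. We have $\sum_{p\in\mathcal I_k}t_p^4\le c'^2L_n$ and $\max_pt_p^2\le2L_n^{1/2}D_n^{-1/4}\to0$. Hence, uniformly in $k$,
\[
\E\Lambda_k^{1+s}\le\exp\big((1+o(1))\,s(1+s)c'^2L_n/4\big).
\]
For independent centered $x_k$, the inequality of \citet{vbe} states that $\E|\sum_kx_k|^{1+s}\le2\sum_k\E|x_k|^{1+s}$. Therefore
\[
\E|\Lambda-1|^{1+s}\le4N^{-s}\max_k\E\Lambda_k^{1+s}\le4\exp\Big(-sL_n\Big(1-\frac{(1+s)c'^2}4-o(1)\Big)\Big)\to0 .
\]
The average power of $\varphi_n$ under the prior is $\mathsf E_{0,0}\,\varphi_n\Lambda\le\alpha+o(1)$, and it bounds the infimum over $\mathcal A_n(c)$.
\end{proof}

\end{document}
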